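# Symmetry-Resolved Entropies and Entanglement Spectrum of Non-local QFTs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the symmetry-resolved entanglement entropy (SREE) of an interval of ℓ sites in the non-local complex scalar theories of Shiba and Takayanagi, at large non-locality A and for every exponent w > 0. We derive a formula for the symmetry-resolved Rényi entropies whose error is uniform over all charges. It shows that equipartition holds in all sectors if and only if ℓ ≪ A^{1/min(2,w)} and, for w = 2, ℓ is odd. The volume-law coefficient is 2^{w−2}, which equals the accepted value w/2 only for w = 1, 2. At fixed ℓ/A we prove a variational formula for the whole single-particle entanglement spectrum. We solve it explicitly for w = 2 and find transitions at ℓ = A/2 and ℓ = A.

## 1 Introduction

Entanglement entropy (EE) measures the quantum correlations between a region and its complement, and in ground states of local theories it usually obeys an area law [1]. When the theory has a conserved charge, the reduced density matrix splits into sectors, each with its own entropy. This is the SREE [2]. In conformal theories it is independent of the charge at leading order, a property called equipartition [3]. In the gapped complex harmonic chain, equipartition is recovered only in certain limits [4].

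Shiba and Takayanagi [5] introduced non-local scalar theories with two parameters, $A$ and $w$. From numerical fits and order-of-magnitude estimates they found, per real field, $S_{EE}\simeq c_1\ell A$ for $\ell\ll A$ and $S_{EE}\simeq c_2A^2$ for $\ell\gg A$, with $c_1\simeq w/2$. Pirmoradian and Tanhayi [6] replaced all eigenvalues of the correlation matrix by $e^{wA/2}$ and obtained, for the complex field,

$$S_n(q)\simeq \ell wA-\tfrac12wA,\qquad \ell\ll A, \tag{1.1}$$

independently of the Rényi index $n$ and the charge $q$. Later work treats the capacity of entanglement [7], further entanglement measures [8] and entanglement contours [9]. To our knowledge, no error estimate for (1.1) is available, and the spectrum for $\ell$ comparable to $A$ has not been determined.

In this paper we obtain the following results as $A\to\infty$.

- For every $w$, the charge dependence of $S_n(q)$ is an explicit scaling function, uniformly in $q$, Eq. (4.5). This gives the exact range of equipartition, Eq. (4.6).
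- For fixed $\ell$ we find $S_n(q)$ up to $o(1)$, Eq. (4.8). Its leading term agrees with (1.1) only for $w=1,2$.
- For fixed $\ell/A$ and every $w$, the entanglement spectrum is given by an equilibrium problem for three measures, Eq. (5.2). This also fixes $c_2$.
- For $w=2$ we solve that problem, Eq. (5.10). We find $S_n(q)$ up to $O(1/A)$ for $\ell/A<1/2$, and its $n$-dependence at order $A$ for all $\ell/A$, Eqs. (5.14) and (5.15).

Section 2 recalls the correlator method. Section 3 treats complex bosonic states dominated by two modes, and Section 4 applies the result to non-local fields. Section 5 is devoted to the full spectrum, and Section 6 concludes. An auxiliary inequality is proved in Appendix A.

## 2 SREE and correlator method

Let $\rho$ be the reduced density matrix of $\ell$ adjacent sites of an infinite chain, and let $\Pi_q$ project onto charge $q\in\mathbb Z$. Define

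$$\mathcal Z_n(q)=\mathrm{Tr}\,\Pi_q\rho^n,\qquad S_n(q)=\frac1{1-n}\log\frac{\mathcal Z_n(q)}{\mathcal Z_1(q)^n}. \tag{2.1}$$

The unresolved Rényi entropy is denoted by $S_n$. Throughout, $n>0$ is fixed, and $n=1$ is understood as a limit. Constants may depend on $n$ and $w$, but never on $q$.

### 2.1 Correlator method

For an even, positive dispersion relation $\omega(p)$, the correlation matrices are

$$\mathbf P_{rs}=\int_{-\pi}^{\pi}\frac{dp}{2\pi}e^{ip(r-s)}\omega(p),\qquad \mathbf X_{rs}=\int_{-\pi}^{\pi}\frac{dp}{2\pi}\frac{e^{ip(r-s)}}{\omega(p)}. \tag{2.2}$$

Let $\nu_1\ge\dots\ge\nu_\ell\ge1$ be the eigenvalues of $\sqrt{\mathbf{XP}}$ on the interval, and write $\nu_j=\coth(\varepsilon_j/2)$. The charged moments of the complex field are [4,6]

$$\mathrm{Tr}\,\rho^ne^{i\alpha Q}=\prod_{j=1}^\ell\frac{(1-e^{-\varepsilon_j})^{2n}}{|1-e^{-n\varepsilon_j+i\alpha}|^2}. \tag{2.3}$$

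Setting $\alpha=0$ gives

$$S_n=S_2+2\sum_j\varphi_n(\nu_j),\qquad S_2=\log\det\mathbf{XP}, \tag{2.4}$$

where $\varphi_n(\nu)=\frac1{n-1}\log\big[(\frac{\nu+1}2)^n-(\frac{\nu-1}2)^n\big]-\log\nu$. The determinant form of $S_2$ is well known [10]. The function $\varphi_n$ is continuous and bounded, with

$$\varphi_n(1)=0,\qquad \varphi_n(\nu)=\gamma_n+O(\nu^{-2}),\qquad \gamma_n=\frac{\log n}{n-1}-\log2 .$$

### 2.2 Momentum-space form

Let $\mathcal P_\ell\subset L^2(dp/2\pi)$ be the span of $e^{ijp}$ with $j=-\frac{\ell-1}2,\dots,\frac{\ell-1}2$, and let $K$ be the projector onto it. By (2.2), the $\nu_j$ are the non-zero singular values of

$$B=\omega^{1/2}K\,\omega^{-1/2},\qquad K(p-p')=\frac{\sin[\ell(p-p')/2]}{\sin[(p-p')/2]}. \tag{2.5}$$

Let $K_\pm$ be the orthogonal projectors onto $\omega^{\pm1/2}\mathcal P_\ell$. The natural bases of these two spaces have Gram matrices $\mathbf P$ and $\mathbf X$, and they are biorthogonal. Therefore

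$$\mathrm{Tr}\,K_+K_-=\mathrm{Tr}\,\mathbf P^{-1}\mathbf X^{-1}=\sum_j\nu_j^{-2}. \tag{2.6}$$

## 3 SREE for complex bosonic theory

### 3.1 Two dominant modes

Put $a_j=n\varepsilon_j$. By (2.3), $p_n(q)=\mathcal Z_n(q)/\mathrm{Tr}\rho^n$ is the law of a sum of independent integers $Q_j$ with laws

$$g_j(q)=\tanh(a_j/2)\,e^{-a_j|q|}.$$

Their Fourier transforms are $m_j/(m_j+2-2\cos\alpha)$, where $m_j=4\sinh^2(a_j/2)$. Modes with $\nu_j=1$ have $Q_j=0$ and can be ignored. From (2.1),

$$S_n(q)-S_n=\frac{\log p_n(q)-n\log p_1(q)}{1-n}. \tag{3.1}$$

To include $n=1$, we estimate both $\log p_n$ and its $n$-derivative, uniformly for $n$ in a compact subset of $(0,\infty)$. Define

$$\delta=\frac1{\nu_1}\sum_{j\ge3}\nu_j+\frac1{\sqrt{\nu_1}},\quad x=\varepsilon_1|q|,\quad r=\frac{\varepsilon_1}{\varepsilon_2},\quad U_n=\int_0^{nx}e^{-(1/r-1)t}dt, \tag{3.2}$$

and assume that $\delta$ is small. For $\ell=1$ set $\nu_2=r=U_n=0$. Since $\nu\varepsilon$ decreases with $\nu$, we have $\varepsilon_1/\varepsilon_j\le\nu_j/\nu_1$. Also $r=\nu_2/\nu_1+O(1/\nu_1)$.

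Suppose first that $\nu_2\ge\sqrt{\nu_1}$, and let $f=g_1*g_2$. Partial fractions give

$$f(q)=\tanh\frac{a_1}2\tanh\frac{a_2}2\coth\frac{a_1+a_2}2\;e^{-nx}\,(1+\Theta U_n), \tag{3.3}$$

$$\Theta=\frac{\sinh a_1}{a_1}\,\frac{a_2-a_1}{\sinh a_2-\sinh a_1}.$$

The product of hyperbolic functions in (3.3) equals $\frac{n}{\nu_1+\nu_2}(1+O(\varepsilon_2^2))$, and $\Theta=1+O(\varepsilon_2^2)$. Both estimates may be differentiated in $n$. Using $0\le\partial_nU_n\le U_n/n$, we obtain

$$\log f(q)=\log\frac n{\nu_1+\nu_2}-nx+\log(1+U_n)+O(\delta), \tag{3.4}$$

and the $n$-derivative of the error is also $O(\delta)$. If instead $\nu_2<\sqrt{\nu_1}$, we take $f=g_1$. Then $r$ and $U_n$ are $O(\delta)$, so (3.4) holds again.

In both cases $\psi=\partial_n\log f$ satisfies

$$\Big|\log\frac{f(q)}{f(q')}\Big|\le a_1|q-q'|,\qquad|\psi(q)-\psi(q')|\le Ca_1|q-q'|. \tag{3.5}$$

The first bound holds for any convolution with $g_1$, including $p_n$. The second follows from (3.3), because $\partial_xU_n$ and $\partial_x\partial_nU_n$ are bounded.

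Let $J$ be the set of modes not included in $f$, and let $Q'=\sum_{j\in J}Q_j$. We have $\sum_J\nu_j\le\delta\nu_1$. For $j\in J$, summing the geometric tail of $Q_j$ gives

$$\mathbb E\,e^{2a_1|Q_j|}-1\le\frac{4a_1}{e^{a_j-2a_1}-1}\le\frac{Ca_1}{\sinh a_j}\le \frac{C'\nu_j}{\nu_1}. \tag{3.6}$$

Hence $\mathbb Ee^{2a_1|Q'|}=1+O(\delta)$. By (3.5), $p_n(q)=\mathbb Ef(q-Q')=f(q)(1+O(\delta))$.

Differentiating the Fourier transform of $p_n$ gives

$$\partial_np_n(q)=\mathbb E\,(\psi f)(q-Q')+\sum_{j\in J}\varepsilon_j\coth\frac{a_j}2\;(p_n-g_j*p_n)(q).$$

By (3.5) and $te^t\le e^{2t}-1$, the first term equals $p_n(q)[\psi(q)+O(\delta)]$. By (3.5) and (3.6), the $j$-th term of the sum is at most

$$Cp_n(q)\,\frac{a_1\varepsilon_j}{\sinh^2(a_j/2)}\le C'p_n(q)\,\frac{\nu_j}{\nu_1}$$

in absolute value. Thus (3.4) and its $n$-derivative hold with $p_n$ in place of $f$.

Substituting in (3.1) and applying the mean value theorem to the error, we arrive at

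$$S_n(q)=S_n-\log(\nu_1+\nu_2)-\frac{\log n}{n-1}+G_n(x,r)+O(\delta), \tag{3.7}$$

$$G_n(x,r)=\frac{n\log(1+U_1)-\log(1+U_n)}{n-1}. \tag{3.8}$$

The error is uniform in $\ell$ and in all $q\in\mathbb Z$.

### 3.2 Equipartition and the massless limit

Clearly $G_n(0,r)=0$. For $x,r>0$, the function $n\mapsto\log(1+U_n)$ is increasing, strictly concave and zero at the origin. Therefore

$$0<G_n(x,r)\le\log(1+U_1)\le\min\{\log(1+x),\,-\log(1-r)\}. \tag{3.9}$$

For degenerate modes,

$$G_n(x,1)=\frac{n\log(1+x)-\log(1+nx)}{n-1},\qquad G_1(x,1)=\log(1+x)-\frac x{1+x}. \tag{3.10}$$

It follows that, when $\delta\to0$, the quantity $\sup_q|S_n(q)-S_n(0)|$ tends to zero if and only if $r\to0$. Otherwise a finite difference already appears at $x\simeq1$. By (3.4), these are typical charges.

As a first application, take $\omega^2=m^2+4\sin^2(p/2)$ with $\ell$ fixed and $m\to0$. Then $\mathbf P$ has a positive definite limit, while $\mathbf X$ is a divergent rank-one matrix plus a bounded one. Only $\nu_1$ diverges, so $\delta,r\to0$. This proves, uniformly in $q$, the massless equipartition observed numerically in [6].

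## 4 Non-local quantum fields

The lattice theories of [5,6] have

$$\omega=e^{AV},\qquad V(p)=\tfrac12\,|2\sin(p/2)|^w . \tag{4.1}$$

Put $h=2^{w-2}$. Then $0\le V\le2h$, so $\nu_1\le e^{hA}$. Near the two extrema,

$$V(\pi+u)=2h-\tfrac{hw}4u^2+O(u^4),\qquad V(v)=\tfrac12|v|^w(1+O(v^2)).$$

In this section $A\to\infty$, and $\ell$ is arbitrary subject to $\log\ell=o(A)$.

### 4.1 The two largest eigenvalues

Let $u,v\in[-\pi,\pi]$ be independent random variables with densities proportional to $\omega(\pi+u)$ and $1/\omega(v)$. Their widths are $b_+=A^{-1/2}$ and $b_-=A^{-1/w}$, and we write $b=\max b_\pm$. By Laplace's method, the densities of $u/b_+$ and $v/b_-$ converge locally uniformly to positive limits, and all their moments converge. Define

$$N=\sqrt{\mathbf P_{00}\mathbf X_{00}},\qquad\chi_+=\mathbb E\cos\ell u,\qquad\chi_-=\mathbb E\cos\ell v. \tag{4.2}$$

Then $\log N=hA+O(\log A)$. With $t_\pm=\min(1,\ell b_\pm)$, we have $1+\chi_\pm\asymp1$ and $1-\chi_\pm\asymp t_\pm^2$. Here $\asymp$ means equality up to factors bounded above and below.

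Between the $L^2$ spaces of these two probability measures, $B$ has the kernel

$$N\,\frac{\sin[\ell(\pi+u-v)/2]}{\cos[(u-v)/2]} .$$

Let $B_0$ be the operator obtained by dropping the denominator. The addition formula splits it into two orthogonal rank-one parts, with singular values

$$\nu_\pm=\frac N2\sqrt{(1\pm\chi_+)\big(1\pm(-1)^{\ell-1}\chi_-\big)}. \tag{4.3}$$

Thus $\|B_0\|\asymp N$ for odd $\ell$, and $\|B_0\|\asymp N\min(1,\ell b)$ for even $\ell$.

We now bound $B-B_0$ in trace norm. Restricting the kernels to $|u|,|v|\le1$ removes operators of rank at most $2\ell+4$ and Hilbert–Schmidt norm $O(\ell Ne^{-cA})$. These are negligible. On the square, expand

$$\sec\frac{u-v}2-1=\sum_{i+j\ge2}c_{ij}u^iv^j,\qquad\sum|c_{ij}|=\sec1-1 .$$

Each monomial contributes an operator of rank at most two. Its squared Hilbert–Schmidt norm is at most

$$N^2\,\mathbb E\big[(u^4+v^4)\sin^2(\ell(\pi+u-v)/2)\big]\le Cb^4\|B_0\|^2.$$

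For even $\ell$ we used $\sin^2y\le\min(1,y^2)$. Hence $\|B-B_0\|_1=O(b^2\|B_0\|)$, and

$$\nu_1=\max\nu_\pm+O(b^2\nu_1),\qquad\nu_2=\min\nu_\pm+O(b^2\nu_1),\qquad\delta=O(b^2). \tag{4.4}$$

Equation (3.7) now gives, for all $q\in\mathbb Z$,

$$S_n(q)=S_n-\log(\nu_++\nu_-)-\frac{\log n}{n-1}+G_n(x,r)+O\big(A^{-2/\max(2,w)}\big). \tag{4.5}$$

### 4.2 Range of equipartition

By (4.3), the ratio $\min\nu_\pm/\max\nu_\pm$ is of order $t_+t_-$ for odd $\ell$. For even $\ell$ it is of order $\min t_\pm/\max t_\pm$.

The first expression tends to zero exactly when $\ell\min b_\pm\to0$. The same is true of the second if $w\ne2$, since then $\min b_\pm/\max b_\pm\to0$. For $w=2$ the second equals one. Section 3.2 therefore yields

$$\sup_q|S_n(q)-S_n(0)|\to0\iff \ell\ll A^{1/\min(2,w)}\ \text{ and, if }w=2,\ \ell\text{ is odd}. \tag{4.6}$$

For $w=1$ this is the range $\ell\ll A$ proposed in [6]. For $w\ge2$ it shrinks to $\ell\ll\sqrt A$. If $\ell\gg A^{1/\min(2,w)}$, the Riemann–Lebesgue lemma gives $\chi_\pm\to0$. Then $r\to1$, and the violation at bounded $x$ is given by (3.10). By (3.9), sectors with $|q|\ll\nu_1$ always have equal entropies up to $o(1)$.

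For $w=2$ and even $\ell$ the degeneracy is exact. In this case $\mathbf{XP}=(TD)^2$, where $T=[I_{i-j}(A)]$ is the matrix of modified Bessel functions and $D=\mathrm{diag}((-1)^j)$. Reflection of the interval sends $TD$ to $-TD$, so every $\nu_j$ is doubly degenerate. Hence

$$S_n(q)-S_n(0)=G_n(x,1)+O(1/A)$$

for all $q$. This difference is unbounded, even for two sites.

### 4.3 Fixed interval

We use Heine's formula

$$\det\mathbf P=\frac1{\ell!}\int\prod_{i<j}|e^{ip_i}-e^{ip_j}|^2\prod_i\omega(p_i)\frac{dp_i}{2\pi},$$

and its analogue for $\mathbf X$. At fixed $\ell$, Laplace's method gives $\det\mathbf{XP}=D_\ell(1+o(1))$, where

$$D_\ell=\frac{e^{2h\ell A}\,M_\ell\prod_{j<\ell}j!}{(2\pi)^{3\ell/2}\,(hwA/2)^{\ell^2/2}\,(A/2)^{\ell^2/w}},\qquad M_\ell=\det\Big[\int_{\mathbb R}v^{i+j}e^{-|v|^w}dv\Big]_{i,j=0}^{\ell-1}. \tag{4.7}$$

Since $\nu_\ell^2\ge e^{-2h(\ell-1)A}\det\mathbf{XP}$, all eigenvalues diverge. By (2.4), $S_n=\log D_\ell+2\ell\gamma_n+o(1)$.

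From (4.3), $\nu_++\nu_-\sim\tau\sqrt{D_1}$. Here $\tau=1$ for odd $\ell$, while for even $\ell$

$$\tau=\frac\ell2\Big[\Big(\frac2{hwA}\Big)^{1/2}+\Big(\frac2A\Big)^{1/w}\sqrt{\frac{\Gamma(3/w)}{\Gamma(1/w)}}\Big].$$

Therefore, uniformly in $q$,

$$S_n(q)=\log\frac{D_\ell}{4^\ell\,\tau\sqrt{D_1}}+(2\ell-1)\frac{\log n}{n-1}+G+o(1). \tag{4.8}$$

The term $G$ equals $G_n(x,1)$ if $w=2$ and $\ell$ is even, and is zero otherwise.

The leading term of (4.8) is $(2\ell-1)\,2^{w-2}A$. The volume-law coefficient is thus $c_1=2^{w-2}$. It coincides with $w/2$ precisely at $w=1$ and $w=2$, the two cases fitted in [5].

## 5 Entanglement spectrum of non-local fields

We now let $\ell/A\to\lambda\in(0,\infty)$. For a positive measure $\mu$ on the circle, define the logarithmic energy

$$\mathcal I(\mu)=-\iint\log|e^{ip}-e^{ip'}|\,d\mu\,d\mu=\sum_{j\ge1}\frac{|\hat\mu_j|^2}j .$$

Consider the functional

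$$\mathcal J(\mu_+,\mu_-,\eta)=\int V\,d(\mu_+-\mu_-)-\mathcal I(\mu_++\eta)-\mathcal I(\mu_-+\eta). \tag{5.1}$$

Let $F(\kappa,\lambda)$ be its maximum over positive measures $\mu_\pm$ of mass $\kappa$ and $\eta$ of mass $\lambda-\kappa$. The maximum exists by weak compactness and upper semicontinuity, and it is concave in $\kappa$.

### 5.1 Variational formula

We show that, for any continuous even $V$ and $k/A\to\kappa\in[0,\lambda]$,

$$\frac1{A^2}\sum_{j=1}^k\log\nu_j^2\;\longrightarrow\;F(\kappa,\lambda). \tag{5.2}$$

For $k=\ell$ this reduces to the standard Coulomb-gas limit of Toeplitz determinants [11,12]. For $k<\ell$ the relevant integral oscillates, and an additional argument is needed.

Let $e_k$ be the $k$-th elementary symmetric polynomial of the $\nu_j^2$. It lies between $\prod_{j\le k}\nu_j^2$ and $2^\ell$ times that product, so it suffices to estimate $e_k$. Since $e_k$ is the squared Hilbert–Schmidt norm of the $k$-th exterior power of $B$,

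$$e_k=\frac1{k!^2}\int\big|\det[K(\theta_i-\phi_j)]\big|^2\prod_{i=1}^k\frac{\omega(\theta_i)}{\omega(\phi_i)}\frac{d\theta_i\,d\phi_i}{(2\pi)^2}. \tag{5.3}$$

Up to a constant phase, the Slater determinant of $\mathcal P_\ell$ is $\Delta(p)=\prod_{i<j}2\sin\frac{p_j-p_i}2$. Integrating out $\ell-k$ of its variables gives the reduced density matrix identity

$$\det[K(\theta_i-\phi_j)]=\frac1{(\ell-k)!}\int\Delta(\theta,t)\,\Delta(\phi,t)\prod_{a=1}^{\ell-k}\frac{dt_a}{2\pi}. \tag{5.4}$$

*Upper bound.* By (5.3) and (5.4),

$$e_k\le\max_{\theta,\phi,t}\ \Delta(\theta,t)^2\,\Delta(\phi,t)^2\prod_i\frac{\omega(\theta_i)}{\omega(\phi_i)}.$$

Give each point of a maximizing configuration the mass $1/A$. Along a subsequence, the three resulting measures converge weakly to an admissible triple. Replace the logarithmic kernel by its maximum with $-L$, which is continuous. Letting $A\to\infty$ and then $L\to\infty$ gives $\limsup A^{-2}\log e_k\le F$.

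*Lower bound.* The case $\kappa=0$ is immediate. Since $0\le\log\nu_j\le CA$, we may assume that $k$ is even. We remove the oscillation in (5.4) by merging the points in pairs.

Differentiate (5.4) once in each $\theta_{2i}$ and each $\phi_{2i}$. Then set $\theta_{2i-1}=\theta_{2i}=\xi_i$ and $\phi_{2i-1}=\phi_{2i}=\zeta_i$. Each derivative must act on the factor that vanishes for its own pair. The result has a non-negative integrand:

$$W(\xi,\zeta)=\frac{\Delta(\xi)^4\Delta(\zeta)^4}{(\ell-k)!}\int\Delta(t)^2\prod_{i,a}|e^{i\xi_i}-e^{it_a}|^2\,|e^{i\zeta_i}-e^{it_a}|^2\prod_a\frac{dt_a}{2\pi}. \tag{5.5}$$

The determinant belongs to $\mathcal P_\ell$ in each of its $2k$ variables. Applying inequality (A.1) in each variable gives

$$W(\xi,\zeta)\prod_{i=1}^{k/2}\frac{\omega(\xi_i)}{\omega(\zeta_i)}\le C_A^{\,k}\,k!\,\sqrt{e_k},\qquad\log C_A=o(A).$$

Average the left side over $\xi$ and $\zeta$. Take an admissible triple whose normalized measures have smooth positive densities. Apply Jensen's inequality with the $\xi_i$, $\zeta_i$ and $t_a$ drawn independently from the normalized $\mu_+$, $\mu_-$ and $\eta$. If $\eta=0$, draw the $t_a$ uniformly.

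The entropy terms are $O(A)$, and the factorials contribute $O(A\log A)$. Let $\mathcal I(\cdot,\cdot)$ denote the mutual energy. The mean logarithm of the integrand is

$$A^2\Big[\tfrac12\!\int V d(\mu_+-\mu_-)-\tfrac12\mathcal I(\mu_+)-\tfrac12\mathcal I(\mu_-)-\mathcal I(\eta)-\mathcal I(\eta,\mu_++\mu_-)\Big]+o(A^2).$$

The bracket equals $\frac12\mathcal J$, so $\liminf A^{-2}\log e_k\ge\mathcal J$.

Finally, convolving an arbitrary triple with the Poisson kernel makes it smooth and does not increase the energies. The linear term converges as the smoothing is removed. This completes the proof of (5.2).

Because the $\nu_j$ are ordered, (5.2) implies $A^{-1}\log\nu_k\to\frac12\partial_\kappa F$ at every $\kappa\in(0,\lambda)$ where the derivative exists. Combining (5.2) with (2.4), (3.9) and (4.5) also gives

$$S_n(q)=A^2F(\lambda,\lambda)+o(A^2)\qquad\text{whenever }\log(1+|q|)=o(A^2). \tag{5.6}$$

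### 5.2 Comment on the saturation of the EE

The Fourier coefficients of (4.1) obey

$$V_0=\tfrac12\tbinom w{w/2},\qquad (j+1+\tfrac w2)V_{j+1}=(j-\tfrac w2)V_j,$$

and $V_j=O(j^{-1-w})$. Completing the square in (5.1) at $\kappa=\lambda$ gives

$$\mathcal J=2c_2-\sum_\pm\sum_{j\ge1}\frac{|\hat\mu_{\pm,j}\mp jV_j|^2}j,\qquad c_2=\sum_{j\ge1}jV_j^2 .$$

Truncating the Fourier series shows that $F(\lambda,\lambda)\to2c_2$ as $\lambda\to\infty$. This is the constant of the strong Szegő theorem. The recurrence gives $2wjV_j^2=(j+\frac w2)^2V_j^2-(j+1+\frac w2)^2V_{j+1}^2$, so the sum telescopes:

$$c_2=\frac w{32}\binom w{w/2}^2. \tag{5.7}$$

For $w=1$ and $w=2$ this gives $1/(2\pi^2)\approx0.051$ and $1/4$. The fits of [5] were $0.055$ and $0.26$.

The value $2c_2$ is attained exactly when both $\lambda\pm\sum_{j\in\mathbb Z}|j|V_je^{ijp}$ are non-negative. For $w>1$ the series is bounded, so saturation occurs at a finite $\ell/A$. For $w\le1$ its coefficients have one sign and are not summable, so saturation is only asymptotic.

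### 5.3 Explicit solution for w = 2

Set $p=\pi+\theta$, so that $V=\cos\theta$ up to an irrelevant constant. For $0<s\le1$ and $|z|>1$, define

$$R=\sqrt{\tfrac14(z+z^{-1})^2-1+s^2},\qquad Y=\sqrt{(\lambda+R)^2-d^2},\qquad d=\max(s-\lambda,0). \tag{5.8}$$

Both roots behave as $z/2$ at infinity. The function $R$ omits the segment $[-s,s]$. For $d>0$ this segment contains the cut $[-s,s-2\lambda]$ of the second root. Hence $Y$ is analytic, and $Y-\frac12(z-z^{-1})=\lambda+O(1/z)$.

Write $Y_\theta$ for the boundary value at $e^{i\theta}$, and put $\theta_0=\arcsin s$ and $R_\theta=\sqrt{s^2-\sin^2\theta}$. Then

$$Y_\theta=\sqrt{(\lambda+R_\theta)^2-d^2},\qquad Y_{\pi-\theta}=\sqrt{(\lambda-R_\theta)^2-d^2}\qquad(0\le\theta\le\theta_0).$$

On the middle arc $[\theta_0,\pi-\theta_0]$, $R$ is positive imaginary and $Y_\theta=Y_{\pi-\theta}$. Since $\lambda-s\ge-d$, all these values lie in the closed first quadrant.

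Thus $d\sigma_+=\mathrm{Re}\,Y_\theta\,d\theta/2\pi$ is an even positive measure. By the Schwarz formula,

$$Y(z)-\tfrac12(z-z^{-1})=\int\frac{z+e^{i\theta}}{z-e^{i\theta}}\,d\sigma_+ .$$

So $\sigma_+$ has mass $\lambda$, and its effective potential satisfies

$$\Phi_+(\theta)=\cos\theta+2\int\log|e^{i\theta}-e^{i\theta'}|\,d\sigma_+(\theta'),\qquad\Phi_+'=-\mathrm{Im}\,Y_\theta .$$

Let $\sigma_-$ and $\Phi_-$ be the images under $\theta\to\pi-\theta$. Set $\eta=\min(\sigma_+,\sigma_-)$ and $\mu_\pm=\sigma_\pm-\eta$. By symmetry it is enough to verify the equilibrium conditions on a half or a quarter of the circle.

First, $\Phi_+$ is non-increasing on $[0,\pi]$. There $\mu_+$ lives on the initial part of $[0,\theta_0]$ where $\lambda+R_\theta>d$, and on this part $\mathrm{Im}\,Y_\theta=0$. Hence $\Phi_+$ takes its maximum $\Phi_+(0)$ on the support of $\mu_+$.

Second, $(\Phi_++\Phi_-)'=\mathrm{Im}(Y_{\pi-\theta}-Y_\theta)$ is non-negative on $[0,\theta_0]$ and zero on the middle arc. Within $[0,\theta_0]$, the measure $\eta$ lives where $\lambda-R_\theta>d$. This set is empty or is an interval ending at $\theta_0$, and the derivative vanishes on it. Hence $\Phi_++\Phi_-$ takes its maximum $2\Phi_+(\pi/2)$ on the support of $\eta$.

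Let $\kappa(s)$ be the mass of $\mu_+$, and let $E(s)=\Phi_+(0)-\Phi_+(\pi/2)$. Consider any competitor of finite energy, with mass parameter $\kappa'$ and $\sigma'_\pm=\mu'_\pm+\eta'$. Expanding the quadratic functional and using the two conditions gives

$$\mathcal J'\le\mathcal J+2\big(\kappa'-\kappa(s)\big)E(s)-\sum_\pm\mathcal I(\sigma'_\pm-\sigma_\pm). \tag{5.9}$$

Our triple is therefore a maximizer, $\sigma_\pm$ are uniquely determined by $\kappa$, and $2E(s)$ is a supergradient of $F$ at $\kappa(s)$.

Different values of $s$ give different $\sigma_+$, because $Y(z)^2-Y(-z)^2=4\lambda R$. So $\kappa(s)$ is continuous and injective. Since $\kappa(0^+)=0$, it is strictly increasing. The supergradient is then continuous in $\kappa$, and $F$ is differentiable. For $0<s<1$ we conclude that $k/A\to\kappa(s)$ implies $A^{-1}\log\nu_k\to E(s)$, where

$$\kappa(s)=\frac1\pi\int_0^{\theta_0}\mathrm{Re}\,(Y_\theta-Y_{\pi-\theta})\,d\theta,\qquad E(s)=\int_0^{\pi/2}\mathrm{Im}\,Y_\theta\,d\theta . \tag{5.10}$$

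For $s\le\lambda$ these do not depend on $\lambda$. With $s'=\sqrt{1-s^2}$, they reduce to complete elliptic integrals of moduli $s$ and $s'$:

$$\kappa=\tfrac2\pi\big[\mathbf E(s)-s'^2\mathbf K(s)\big],\qquad E=\mathbf E(s')-s^2\mathbf K(s'). \tag{5.11}$$

At $s=1$ we have $R=\cos\theta$ on the circle, and $\sigma_+$ is the Gross–Witten–Wadia eigenvalue density [13]. The integrals are then elementary:

$$\kappa_*\equiv\kappa(1)=\begin{cases}\lambda,&\lambda\le\frac12,\\[2pt] \frac2\pi\Big[\sqrt{2\lambda-1}+2\lambda\arcsin\frac1{\sqrt{2\lambda}}\Big]-\lambda,&\frac12\le\lambda\le1,\\[2pt] \frac2\pi,&\lambda\ge1.\end{cases} \tag{5.12}$$

For $\lambda<\frac12$ one finds $E(1)=\sqrt{1-2\lambda}-2\lambda\,\mathrm{artanh}\sqrt{1-2\lambda}>0$. For $\lambda\ge\frac12$ one has $E(1)=0$, so $F$ is constant for $\kappa\ge\kappa_*$. Thus $\kappa_*A+o(A)$ eigenvalues are exponentially large.

### 5.4 SREE for w = 2

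Here $S_2=2\log\det[I_{i-j}(A)]$, which is twice the logarithm of the Gross–Witten–Wadia partition function. Its known limit [13,14] is

$$F(\lambda,\lambda)=\begin{cases}2\lambda+\lambda^2\log\lambda-\frac32\lambda^2,&\lambda\le1,\\ \frac12,&\lambda\ge1.\end{cases} \tag{5.13}$$

By (5.6), the passage from volume law to saturation is therefore a third-order transition at $\ell=A$, for every $n$.

We also use Theorems 1.1 and 1.2 of [15]. For $\ell/A$ in a compact subset of $(1,\infty)$, they give $S_2=A^2/2+O(1/A)$. For $\ell/A$ in a compact subset of $(0,1)$, they give

$$S_2=2\ell A-\ell^2\Big(\log\frac A\ell+\frac32\Big)-\frac{\log\ell}6-\frac14\log\Big(1-\frac\ell A\Big)+2\zeta'(-1)+O(1/A).$$

To pass from $S_2$ to $S_n$ we need to control the smallest eigenvalues. In what follows $s=1$.

*The range $\lambda<\frac12$.* Take $\sigma_\pm$ with mass exactly $\ell/A$. Regard $f\in\mathcal P_\ell$, up to a phase, as a polynomial in $z$ of degree less than $\ell$. The function

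$$\log|f(z)|^2-2A\int\log|z-e^{i\theta'}|\,d\sigma_+$$

is subharmonic off the support of $\sigma_+$ and tends to $-\infty$ at infinity. On the support, $\Phi_+=\Phi_+(0)$. The maximum principle and (A.1) give

$$K_\pm(\theta,\theta)\le C_A\,e^{A(\Phi_\pm(\theta)-\Phi_+(0))}.$$

By (2.6) and the Cauchy–Schwarz inequality for the kernels,

$$\sum_j\nu_j^{-2}\le\max_\theta K_+(\theta,\theta)K_-(\theta,\theta)\le C_A^2\,e^{-2AE(1)} .$$

Hence $S_n=S_2+2\ell\gamma_n+O(e^{-cA})$. In (4.3) we now have $N=I_0(A)$ and $\chi_\pm=I_\ell(A)/I_0(A)=O(1/A)$. For $\ell/A$ in a compact subset of $(0,\frac12)$ and all $q$, Eq. (4.5) becomes

$$\begin{aligned}S_n(q)={}&(2\ell-1)\Big(A+\frac{\log n}{n-1}\Big)-\ell^2\Big(\log\frac A\ell+\frac32\Big)-2\ell\log2+\frac12\log(2\pi A)\\&-\frac{\log\ell}6-\frac14\log\Big(1-\frac\ell A\Big)+2\zeta'(-1)+G_n(x,r)+O(1/A).\end{aligned} \tag{5.14}$$

Here $r=1-O(1/A)$ and $x=(1+O(1/A))\,4|q|/I_0(A)$.

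*General $\lambda$.* We use the link between the Gross–Witten–Wadia model and free fermions in a periodic potential [16]. Consider the Whittaker–Hill operators

$$H_\pm=-\frac4{A^2}\partial_\theta^2+\sin^2\theta\mp\frac{2\ell}A\cos\theta,$$

with periodic conditions for odd $\ell$ and antiperiodic conditions for even $\ell$. Direct calculation gives

$$e^{\mp\frac A2\cos\theta}H_\pm e^{\pm\frac A2\cos\theta}=\frac4{A^2}\Big[-\partial_\theta^2\pm A\sin\theta\,\partial_\theta\mp\frac{A(\ell-1)}2\cos\theta\Big].$$

The right side preserves $\mathcal P_\ell$. So the range of $K_\pm$ is spanned by $\ell$ eigenfunctions of $H_\pm$, each with at most $\ell-1$ zeros per period.

By the oscillation theorem [17], successive periodic eigenfunctions have $0,2,2,4,4,\dots$ zeros, and antiperiodic ones have $1,1,3,3,\dots$ zeros. Hence $K_\pm$ projects onto the lowest $\ell$ eigenstates of $H_\pm$.

With semiclassical parameter $1/A$, the classical Hamiltonians are $H^{cl}_\pm=4y^2+\sin^2\theta\mp2\lambda\cos\theta$. Put $e_*=1+\lambda^2-d^2$. The region $H_+^{cl}\le e_*$ is, up to a null set, $2|y|\le\mathrm{Re}\,Y_\theta$, and its area is $2\pi\lambda$.

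Let $0\le g\le1$ be smooth, with compact support below $e_*$. By Weyl's law, $H_\pm$ has fewer than $\ell$ eigenvalues up to the top of this support when $A$ is large. Thus $K_\pm\ge g(H_\pm)$. The semiclassical functional calculus and trace formula [18] then give

$$\sum_j\nu_j^{-2}\ge\mathrm{Tr}\,g(H_+)g(H_-)=\frac A{2\pi}\iint g(H_+^{cl})\,g(H_-^{cl})\,d\theta\,dy+o(A).$$

As $g$ increases to one below $e_*$, the coefficient of $A$ tends to the mass of $\min(\sigma_+,\sigma_-)$, which is $\lambda-\kappa_*$.

The exponentially large eigenvalues contribute $o(A)$ to the sum, and only $(\lambda-\kappa_*)A+o(A)$ others remain. Each contributes at most one, so all but $o(A)$ of them tend to one. Equation (2.4) gives $S_n=S_2+2\gamma_n\kappa_*A+o(A)$. Therefore, whenever $\log(1+x)=o(A)$,

$$S_n(q)=S_2+\Big[2\Big(\frac{\log n}{n-1}-\log2\Big)\kappa_*(\lambda)-1\Big]A+o(A). \tag{5.15}$$

The $n$-dependent term has a transition of its own at $\ell=A/2$. Just above it, $\lambda-\kappa_*\simeq\frac4{3\pi}(2\lambda-1)^{3/2}$. This transition is invisible in $S_2$.

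The same counting determines the capacity of entanglement per real field, $\sum_j[\varepsilon_j/(2\sinh(\varepsilon_j/2))]^2=\kappa_*A+o(A)$. It saturates at $2A/\pi$, to be compared with the fit $2A/3$ of [7].

## 6 Conclusions

We determined the charge dependence of the symmetry-resolved Rényi entropies of the Shiba–Takayanagi theories at large non-locality, for every $w$ and uniformly in the charge. It is controlled by the two largest eigenvalues of the correlation matrix. Equipartition holds in all sectors exactly when their ratio tends to zero, which is condition (4.6). The estimate (1.1) is the leading term of (4.8) for $w=1,2$. For other exponents, $w/2$ must be replaced by $2^{w-2}$.

At fixed $\ell/A$ we reduced the whole spectrum to the equilibrium problem (5.1). For $w=2$ its solution shows that a finite fraction of the modes becomes unentangled beyond $\ell=A/2$, and that the limiting spectrum stops changing at $\ell=A$.

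For $w\ne2$ we have not solved the equilibrium problem in closed form, nor obtained the analogue of the order-$A$ term (5.15). These questions, and the extension to disjoint intervals, remain open.

## Appendix A: Comments on a polynomial inequality

Let $V$ be continuous and $\ell=O(A)$. We show that every $f\in\mathcal P_\ell$ satisfies the Bernstein–Markov type bound

$$\big(|f(p)|^2+|f'(p)|^2\big)\,\omega(p)^{\pm1}\le C_A\int|f|^2\,\omega^{\pm1}\frac{dp'}{2\pi},\qquad\log C_A=o(A), \tag{A.1}$$

uniformly in $p$.

Write $f(p+t)=\cos^{\ell-1}(t/2)\,g(\tan(t/2))$, where $g$ is a polynomial of degree less than $\ell$. Then $f(p)=g(0)$ and $f'(p)=g'(0)/2$. Expand $g$ in Legendre polynomials on $[-1/A,1/A]$. The bounds $|P_j|\le1$ and $|P_j'|\le j(j+1)/2$ give

$$|g(0)|^2+|g'(0)|^2\le CA^3\ell^6\int_{-1/A}^{1/A}|g|^2 .$$

On the corresponding arc the cosine factor tends uniformly to one. By uniform continuity, $AV$ varies there by $o(A)$. This proves (A.1).

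The inequality bounds the norms of the functionals $f\mapsto f(p)$ and $f\mapsto f'(p)$ on a Hilbert space. Such norms multiply under tensor products, which justifies its use in several variables in Section 5.1.
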